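\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\operatorname{f.p.}\!}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\M}{\mathcal M}

\begin{document}
\title[Slow passage through a saddle-centre]{A nonlinear connection formula: Slow passage through a saddle-centre bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a slowly varying Hamiltonian system with one degree of freedom in which a centre collides with a saddle and disappears. A solution that has followed the centre is then thrown into large oscillations. Formal descriptions of this jump go back to 1979. We prove a connection formula which determines both the action and the phase of the outgoing oscillation, for every solution with incoming action $\OO(\epsilon)$. The action has corrections of orders $\epsilon^{4/5}$, $\epsilon^{5/6}$, $\epsilon^{29/30}$, $\epsilon$ and $\epsilon^{31/30}$. Their coefficients are given by zeta values and by the first pole of a Painlev\'e I transcendent, and the term of order $\epsilon$ is universal. The proof uses blowup, together with approximate invariants whose errors vanish on both boundary faces of the blown-up space.
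\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Hamiltonian system
\begin{equation}\label{main}
\epsilon q'=H_p(q,p,t),\qquad \epsilon p'=-H_q(q,p,t),
\end{equation}
with $(q,p)\in\mathbb R^2$ and $0<\epsilon\ll1$, near a time $t=0$ at which a centre of the frozen system is destroyed. In a generic one-parameter family this happens in a saddle-centre bifurcation, which we also call a fold. The standard example is the slowly tilted double well
\begin{equation}\label{well}
\epsilon^2q''=t+q^2-q^3 .
\end{equation}
A particle resting in the left well loses that well at $t=0$, and afterwards oscillates with amplitude of order one. The connection problem is to find this oscillation. The same mechanism is behind the breakdown of adiabaticity in the nonlinear Landau--Zener model \cite{WN}.

\subsection{Adiabatic invariants and the formal theory}
Away from equilibria and separatrices, the action $S=\oint p\,dq$ of the frozen orbit is almost conserved \cite{AKN}. The phase, counted in revolutions, grows at the rate $1/(\epsilon T)$, where $T$ is the frozen period. Since $T$ depends on $S$, one needs the action with an error $o(\epsilon)$ in order to locate the solution with an error $o(1)$.

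Haberman \cite{Hab} found that the first stage of the jump is governed by the first Painlev\'e equation, on the time scale $\epsilon^{4/5}$. The Painlev\'e solution has a pole, and the true solution then makes an excursion along a loop homoclinic to the degenerate equilibrium. Diminnie and Haberman \cite{DH1,DH2} matched a long sequence of such loops to the averaged oscillations and computed changes of the action. Kiselev \cite{Kis} and Kiselev and Glebov \cite{KG} constructed the successive layers for two particular equations. These works use formal matched asymptotics. As far as we know, the resulting picture has not been proved for general systems, and the outgoing phase has not been determined. We do both here.

\subsection{A dynamical systems view of the fold}
In the fast time $s=t/\epsilon$, \eqref{main} is the slow-fast system
\begin{equation}\label{fast}
\dot q=H_p,\qquad \dot p=-H_q,\qquad \dot t=\epsilon .
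\end{equation}
Its critical manifold has an elliptic and a hyperbolic branch, which meet at the fold. For dissipative folds, the classical expansions \cite{MR} are explained by blowup \cite{DR,KrS}. There, contraction removes errors. In \eqref{fast} nothing contracts, and errors have to be added up over $\OO(1/\epsilon)$ revolutions.

We take the remedy from the work of Kristiansen and Szmolyan \cite{KS} on the linear turning point problem. In a directional chart of a blowup, the set $\epsilon=0$ consists of two faces. They build one approximate solution on each face and add the two, counting the common part once. The remainder then vanishes on both faces, so that its accumulated effect is a positive power of $\epsilon$. Their paper names Painlev\'e problems as a possible field of use, but treats no nonlinear equation.

We use remainders of this kind twice. Before the fold, they identify the relevant Painlev\'e transcendent. After the fold, the solution keeps returning to the degenerate point, with an energy that changes by order $\epsilon$ in each loop. We show that the return map is, up to a summable error, the implicit midpoint rule for a singular Hamiltonian, namely the action as a function of energy and time. On one face the invariant of this map is the action itself. On the other face it is given by Hurwitz zeta functions. Gluing the two gives an invariant that is accurate from the first loop to the last.

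\subsection{Other approaches to slow passage problems}
At a separatrix of a hyperbolic saddle, the change of the action is described by the formulas of Timofeev \cite{Tim}, Cary, Escande and Tennyson \cite{CET} and Neishtadt \cite{N86}. See \cite{NO,N23} for recent results on the phase and on further slow variables. This theory rests on the logarithmic divergence of the period, and does not apply when the saddle degenerates. Lerman and Yakovlev \cite{LY} derive the Painlev\'e equations as local limits of slow-fast Hamiltonian systems. Kristiansen \cite{Kri} treats the symmetric pitchfork rigorously, using blowup and Painlev\'e II. In that problem the solutions stay close to a branch of centres, so no large loops occur.

\subsection{Overview}
Section \ref{sec:sides} contains the assumptions and describes the frozen oscillations on both sides of the fold. The main results, Theorems \ref{thm:1} and \ref{thm:2}, are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:disc} lists what remains open. We take $H$ even in $p$, and Appendix \ref{app} reduces the general case to this one.

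\section{Oscillations on either side of the fold}\label{sec:sides}

We make the following assumptions.
\begin{itemize}
\item[(A1)] $H$ is $C^\infty$ and even in $p$, and
\[
H=H_0+H_8,\qquad H_0=\tfrac12p^2-\tfrac13q^3-tq,
\]
where the Taylor series of $H_8$ at the origin contains only monomials $q^ip^jt^l$ with $2i+3j+4l\ge8$.
\item[(A2)] The branch of equilibria $(q_c(t),0)$ with $q_c\sim-|t|^{1/2}$ extends to $t\in[t_-,0)$ and consists of nondegenerate centres.
\item[(A3)] The component $\Gamma$ of $\{H(\cdot,\cdot,0)=0\}$ through the origin is compact and contains no other equilibrium.
\item[(A4)] $\Theta:=\int_\Gamma H_t\,ds\ne0$.
\end{itemize}
Any generic fold of an even Hamiltonian on $\{p=0\}$, with the equilibria on the side $t<0$, has the form (A1) after shifting $q$, subtracting $H(0,0,t)$ and scaling $q,p,H,\epsilon$. Assumption (A2) is automatic for small $|t_-|$. By (A3), $\Gamma$ is a homoclinic loop with a cusp at the origin. The integral in (A4) converges because $q=\OO(s^{-2})$ along $\Gamma$. We put $S_*=\oint_\Gamma p\,dq$. Example \eqref{well} satisfies all the assumptions, with $\Theta=-2\sqrt2\pi$ and $S_*=4\sqrt2\pi/27$.

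The loop crosses $\{p=0\}$ at exactly one point other than the origin, and does so transversally. Let $\Sigma$ be a small piece of $\{p=0\}$ in $(q,p,t)$-space around this point. We use $z=(h,t)$ as coordinates on $\Sigma$, where $h$ is the value of $H$.

For $t<0$, write the frequency of the frozen orbit of area $2\pi\mathcal I$ around the centre as $\omega(t)+\omega_1(t)\mathcal I+\OO(\mathcal I^2)$. Thus $\omega=(H_{qq}H_{pp})^{1/2}$ at the centre. For $H=H_0$, the classical formula for the anharmonic oscillator gives
\begin{equation}\label{omega}
\omega=\sqrt2\,|t|^{1/4},\qquad \omega_1=-\frac5{6\omega^4}=\frac5{24t}.
\end{equation}
With $\ell(t)=(H_{pp}/H_{qq})^{1/4}$ at the centre, we describe small oscillations by
\begin{equation}\label{u}
q=q_c+\sqrt\epsilon\,\ell x,\qquad p=\sqrt\epsilon\,\ell^{-1}y,\qquad u=x-iy,\qquad I=\tfrac12|u|^2 .
\end{equation}

We turn to the large orbits. By Whitney's theorem on even functions and the implicit function theorem, the equation $H=h$ is equivalent near the origin to $\frac12p^2=P(q,h,t)$. Here $P$ is smooth, and equals $P_0=h+\frac13q^3+tq$ up to terms of weight at least $8$ when $q,h,t$ have the weights $2,6,4$. On the branch $p>0$, with $q=\rho^2$, we therefore have $p\,dq=W\,d\rho$, where
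\begin{equation}\label{W}
W(\rho,z)=2\rho\sqrt{2P}=\rho^4\,\widehat W(\rho^2,h/\rho^6,t/\rho^4).
\end{equation}
The function $\widehat W$ is smooth on $[0,\rho_0^2]\times[-\frac1{10},\frac1{10}]^2$ for a small fixed $\rho_0$. Setting its first argument to zero amounts to replacing $P$ by $P_0$.

We write $Xf=(-f_t,f_h)$ and define
\begin{equation}\label{g}
g(\rho)=\fp\int_0^\rho XW(\rho',0)\,d\rho'=\big(\rho\,g_1(\rho^2),\ \rho^{-1}g_2(\rho^2)\big).
\end{equation}
The finite part means that the one unbounded term, a multiple of $\rho^{-2}$, is integrated to the same multiple of $-\rho^{-1}$. The functions $g_i$ are smooth, with $g_1(0)=g_2(0)=-\sqrt6$.

For a small $h_{\max}>0$, let
\[
\Omega=\{(h,t):0<|h|\le h_{\max},\ |t|\le|h|^{2/3}\}.
\]
For $z\in\Omega$ the cubic $P_0$ has exactly one real zero, which is simple. After scaling we see that $P$ also has exactly one small zero $q_-(z)=\OO(|h|^{1/3})$. The level set $H=h$ near $\Gamma$ is therefore a periodic orbit. Its action $S(z)$ and its period $T(z)$ satisfy
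\[
S_h=T\asymp|h|^{-1/6},\qquad S_t=-\oint H_t\,ds .
\]
Let $S_{\rm out}(z)$ be the contribution to $S$ of the arc which leaves the neighbourhood of the origin at $\rho=\rho_0$ and returns there. This function is smooth near $z=0$. Finally, for $\sigma=\pm1$, and with $B$ the beta function, put
\begin{equation}\label{ab}
a_{-1}=\sqrt2\,3^{-2/3}B(\tfrac16,\tfrac12),\qquad a_{1}=\sqrt3\,a_{-1},\qquad b_\sigma=\frac{2\pi\,3^{\sigma/2}}{a_\sigma}.
\end{equation}

The structure of action integrals at a cusp is well known, see e.g.\ \cite{CdV}. We need the following version.

\begin{lemma}\label{lem:S}
For $z\in\Omega$, $\sigma=\sgn h$ and $r=|h|^{1/6}$,
\begin{equation}\label{S}
S=S_*+T_*h-\Theta t+\tfrac65\sigma a_\sigma|h|^{5/6}-6b_\sigma t|h|^{1/6}+R(h,t).
\end{equation}
Here $R=t^2|h|^{-1/2}R_\sigma(t|h|^{-2/3})+\widetilde R$, with $R_\sigma$ smooth on $[-1,1]$ and $\partial_h^i\partial_t^j\widetilde R=\OO(r^{7-6i-4j})$ for all $i,j$. The constant $T_*$ is determined by
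\begin{equation}\label{Tstar}
(\Theta,T_*)=2g(\rho_0)+XS_{\rm out}(0).
\end{equation}
\end{lemma}

\begin{proof}
We freeze the number $r$ and let $z\in\Omega$ vary with $|h|^{1/6}\in[r/2,2r]$. Let $W^1$ be the affine Taylor polynomial of $W$ with respect to $z$ at $z=0$, and let $L$ be a large constant. Then
\[
S=S_{\rm out}+2\fp\int_0^{\rho_0}W^1d\rho+S_{\rm sing},
\]
where
\[
S_{\rm sing}=2\int_{q_-}^{L^2r^2}\sqrt{2P}\,dq-2\fp\int_0^{Lr}W^1d\rho+2\int_{Lr}^{\rho_0}(W-W^1)\,d\rho .
\]
The function $S-S_{\rm sing}$ is smooth at $z=0$. Since $\partial_tp\,dq=-H_t\,ds$ at fixed $h$, its affine part is $S_*+T_*h-\Theta t$, and \eqref{Tstar} holds. The rest of it satisfies the bounds claimed for $\widetilde R$.

The first two terms of $S_{\rm sing}$ are $r^5$ times a smooth function of $(r^2,h/r^6,t/r^4)$. By \eqref{W}, the last integrand is $r^8\rho^{-4}$ times a smooth function of $(\rho^2,r/\rho,h/r^6,t/r^4)$. Replacing $P$ by $P_0$ changes this integrand by $\OO(r^8\rho^{-2})$. Replacing $P$ by $P_0$ and then $\rho_0$ by $\infty$ therefore changes $S_{\rm sing}$ by $\OO(r^7)$, and the same holds for all derivatives with respect to $(h/r^6,t/r^4)$.

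The resulting function $S_5$ does not depend on the splitting point $Lr$. Hence it is $|h|^{5/6}$ times a smooth function of $t|h|^{-2/3}$, and it remains to compute two Taylor coefficients. At $(h,t)=(\sigma,0)$, substituting $q=3^{1/3}x$ gives
\[
\partial_hS_5=\sqrt2\,3^{1/3}\int_{-\sigma}^\infty\frac{dx}{\sqrt{x^3+\sigma}},\qquad
\partial_tS_5=\sqrt2\,3^{2/3}\lim_{N\to\infty}\Big(\int_{-\sigma}^N\frac{x\,dx}{\sqrt{x^3+\sigma}}-2\sqrt N\Big).
\]
For $\sigma=-1$ the integral is $\frac13B(\frac16,\frac12)$, and the limit is $\frac13B(-\frac16,\frac12)=-\frac23B(\frac56,\frac12)$. For $\sigma=1$ they are $\frac13[B(\frac13,\frac12)+B(\frac13,\frac16)]$ and $\frac13[B(\frac23,-\frac16)-B(\frac23,\frac12)]$. By the reflection formula, these are $\sqrt3$ times the previous values, and $B(\frac16,\frac12)B(\frac56,\frac12)=3\sqrt3\pi$. Thus $\partial_hS_5=a_\sigma$ and $\partial_tS_5=-6b_\sigma$.
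\end{proof}

\section{The fold: main results}\label{sec:results}

Consider first $H=H_0$. The scaling
\begin{equation}\label{chart2}
q=\epsilon^{2/5}q_2,\qquad p=\epsilon^{3/5}p_2,\qquad t=\epsilon^{4/5}t_2
\end{equation}
turns \eqref{main} into the first Painlev\'e equation
\begin{equation}\label{PI}
q_2''=q_2^2+t_2 .
\end{equation}
In this case $u=(4|t_2|)^{1/8}(q_2+|t_2|^{1/2})-i(4|t_2|)^{-1/8}q_2'$. For each $v\in\mathbb C$ there is exactly one real solution $Q_v$ with
\begin{equation}\label{Qv}
u=v\exp\Big(-\tfrac{4\sqrt2}5\,i\,|t_2|^{5/4}+\tfrac5{48}\,i\,|v|^2\log|t_2|\Big)+o(1)\qquad\text{as }t_2\to-\infty .
\end{equation}
These asymptotics are known \cite{Kap}, and Lemma \ref{lem:entry} includes a proof. The solution $Q_0$ is Boutroux's tritronqu\'ee solution.

All solutions of \eqref{PI} are meromorphic \cite{GLS}. Each $Q_v$ has a real pole, because the inequality $Q_v''\ge Q_v^2+1$, valid for $t_2\ge1$, forces blowup in finite time. Let $\ft=\ft(v)$ be the smallest real pole. The Laurent series there gives
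\begin{equation}\label{pole}
Q_v=\frac6{(t_2-\ft)^2}+\OO\big((t_2-\ft)^2\big),\qquad H_0(Q_v,Q_v',t_2)=\frac6{t_2-\ft}+\fh+o(1),
\end{equation}
which defines $\fh=\fh(v)$. Numerically, $\ft(0)\approx3.41$, see \cite{JK}.

Let $\zeta(\alpha,\xi)$ be the Hurwitz zeta function, so that $\zeta(\alpha)=\zeta(\alpha,1)$. For $\xi,\nu>0$ we define
\begin{equation}\label{M}
\M(\xi)=\sum_{j=0}^\infty m(\xi+j),\qquad m(\nu)=\nu^{1/6}\zeta(\tfrac76,\nu)+\nu^{-1/6}\zeta(\tfrac56,\nu)-\frac1\nu .
\end{equation}
The Euler--Maclaurin formula gives $m=\frac16\nu^{-2}+\OO(\nu^{-4})$ and $m'=\OO(\nu^{-3})$ as $\nu\to\infty$. Hence $\M=\OO(\xi^{-1})$ and $\M'=\OO(\xi^{-2})$. Numerically, $\M(1)\approx0.26$.

Finally, let $\gamma(\varphi;z)$ be the point of the frozen periodic orbit $z\in\Omega$ that is reached from $\Sigma$ after the fast time $\varphi T(z)$.

\begin{theorem}\label{thm:1}
Assume (A1)--(A4), put $\sigma=\sgn\Theta$ and $\theta=|\Theta|$, and fix $K>0$. There is a $t_+>0$ such that the following holds for every fixed $\delta\in(0,t_+)$ and all $0<\epsilon\ll1$. Consider a solution of \eqref{main} whose initial value $u_-=u(t_-)$ satisfies $|u_-|\le K$. Set
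\begin{equation}\label{v}
v=u_-\exp\bigg(\frac i\epsilon\int_{t_-}^0\omega\,dt+\frac{i|u_-|^2}2\Big[\int_{t_-}^0\Big(\omega_1-\frac5{24t}\Big)dt-\frac5{24}\log\frac{|t_-|}{\epsilon^{4/5}}\Big]\bigg),
\end{equation}
let $\ft=\ft(v)$ and $\fh=\fh(v)$, and define
\begin{equation}\label{J}
\begin{aligned}
J={}&S_*-\Theta\,\ft\,\epsilon^{4/5}-\sigma a_\sigma\zeta(\tfrac16)\,\theta^{5/6}\epsilon^{5/6}+b_\sigma\zeta(\tfrac56)\,\theta^{1/6}\,\ft\,\epsilon^{29/30}\\
&+2\pi\,3^{\sigma/2}\M(1)\,\epsilon+\tfrac16a_\sigma\zeta(\tfrac76)\,\theta^{-1/6}\,\fh\,\epsilon^{31/30}.
\end{aligned}
\end{equation}
Then, uniformly in $u_-$:
\begin{enumerate}
\item The solution first reaches $\Sigma$ at the point
\begin{equation}\label{z0}
h_0=\tfrac12\Theta\epsilon+\fh\,\epsilon^{6/5}+\OO(\epsilon^{8/5}),\qquad t_0=\ft\,\epsilon^{4/5}+\tfrac12T_*\epsilon+\OO(\epsilon^{6/5}).
\end{equation}
\item It returns to $\Sigma$ at points $z_n=(h_n,t_n)$, $n\ge1$, until after the time $t_+$, and
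\[
S(z_n)=J+\OO(\epsilon^{11/10})\qquad\text{whenever }t_n\in[\delta,t_+].
\]
\item The level set $S=J$ contains a unique graph $h=E(t)$, $t\in[\tau_\epsilon,t_+]$, in $\Omega$ with $E(\tau_\epsilon)=\frac12\Theta\epsilon$. Uniformly in $t\in[\delta,t_+]$,
\begin{equation}\label{wkb}
(q,p)(t)=\gamma\bigg(\frac1\epsilon\int_{\tau_\epsilon}^t\frac{dt'}{T(E(t'),t')};\ E(t),t\bigg)+\OO(\epsilon^{1/10}).
\end{equation}
\end{enumerate}
\end{theorem}

Our second result concerns solutions that already oscillate with large amplitude before the fold, and sweep across $\Gamma$ when the fold occurs.

\begin{theorem}\label{thm:2}
Assume (A1), (A3) and (A4), let $\sigma,\theta$ be as above, and fix $K>2$. There is a $t_+>0$ such that the following holds for every fixed $\delta\in(0,t_+)$ and all $0<\epsilon\ll1$. Suppose that a solution meets $\Sigma$ at $(h_0,t_0)$, with
\[
\xi:=\frac12+\frac{h_0}{\epsilon\Theta}\in\Big[\frac1K,1-\frac1K\Big],\qquad|t_0|\le K\epsilon^{4/5}.
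\]
Then it keeps returning to $\Sigma$ throughout $|t|\le t_+$. For any two returns $z^\pm$ at times in $\pm[\delta,t_+]$,
\begin{align*}
S(z^+)-S(z^-)={}&-\sigma(\theta\epsilon)^{5/6}\big[a_\sigma\zeta(\tfrac16,\xi)+a_{-\sigma}\zeta(\tfrac16,1-\xi)\big]\\
&+t_0(\theta\epsilon)^{1/6}\big[b_\sigma\zeta(\tfrac56,\xi)-b_{-\sigma}\zeta(\tfrac56,1-\xi)\big]\\
&+2\pi\epsilon\big[3^{\sigma/2}\M(\xi)+3^{-\sigma/2}\M(1-\xi)\big]+\OO(\epsilon^{11/10}).
\end{align*}
\end{theorem}

\begin{remark}
A solution that starts at the centre has $v=0$, so that all coefficients in \eqref{J} are constants. The term of order $\epsilon$ depends on $H$ only through the sign of $\Theta$. It has an effect of order one on the phase in \eqref{wkb}, like the shift $\pi/4$ in the linear WKB connection formula. The Painlev\'e delay, and the summation over loops behind the terms of order $\epsilon^{5/6}$, belong to the formal theory \cite{Hab,DH1,DH2,KG}. For these leading terms we claim only the proof.
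\end{remark}

For the proofs we append $\dot\epsilon=0$ to \eqref{fast} and blow up the origin by
\[
(q,p,t,\epsilon)=(r^2\bar q,\ r^3\bar p,\ r^4\bar t,\ r^5\bar\epsilon).
\]
The solution arrives in the chart $\{\bar t=-1\}$, which is elliptic. The tritronqu\'ee solution plays there the role of the elliptic centre manifold of \cite{KS}. The chart $\{\bar\epsilon=1\}$ is the scaling \eqref{chart2}. The chart $\{\bar q=1\}$ carries the solution from the pole to $\Sigma$, and it also controls all later loops.

\section{Proofs of main results}\label{sec:proofs}

Constants may depend on $H$ and $K$, but not on $\epsilon$ or on the number of loops. For vectors in the $(h,t)$-plane, the notation $\OO(A_1,A_2)$ is meant componentwise.

\subsection{Analysis in chart $\{\bar t=-1\}$}
Here $t=-r_1^4$ and $\epsilon=r_1^5\epsilon_1$. We use the variable $\mu=\sqrt{\epsilon_1}=|t_2|^{-5/8}$ and note that
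\begin{equation}\label{r1}
r_1^2=\epsilon^{2/5}\mu^{-4/5},\qquad |t|\frac d{dt}=-\tfrac14r_1\partial_{r_1}+\tfrac58\mu\,\partial_\mu .
\end{equation}

\begin{lemma}\label{lem:entry}
For each $v$ there is exactly one real solution $Q_v$ satisfying \eqref{Qv}, and it depends continuously on $v$. For each $K$ there is an $L$ such that $Q_v$ has no pole in $(-\infty,-L]$ when $|v|\le K$, and such that the solution in Theorem \ref{thm:1} satisfies
\[
(q_2,p_2)=(Q_v,Q_v')+\OO(\epsilon^{2/5})\qquad\text{at }t_2=-L,
\]
with $v$ given by \eqref{v}.
\end{lemma}

\begin{proof}
In the variables \eqref{u} and the time $t$, the system has the Hamiltonian
\[
\epsilon^{-2}\big(H-H(q_c,0,t)\big)-\epsilon^{-1/2}\ell^{-1}q_c'\,y-\ell^{-1}\ell'\,xy .
\]
By (A1) and (A2), the functions $r_1^{-2}q_c$, $r_1^{1/2}\ell$ and $r_1^{-1}\omega$ are smooth in $r_1^2\in[0,|t_-|^{1/2}]$. The Hamiltonian can therefore be written as
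\[
\frac\omega\epsilon\big(I+\mu\,\mathcal K(x,y,r_1^2,\mu)\big),\qquad\text{where}\quad \frac\omega\epsilon=\frac{r_1^{-1}\omega}{|t|\mu^2}.
\]
The function $\mathcal K$ is smooth, and its Taylor coefficients in $\mu$ are polynomials in $(x,y)$. Moreover, $\mu\mathcal K$ is invariant under $(x,y,\mu)\mapsto-(x,y,\mu)$. Setting $r_1=0$ gives the case $H=H_0$.

For $j=1,\dots,5$ we apply the time-one map of a polynomial Hamiltonian $\mu^j\chi_j(x,y,r_1^2)$, chosen so that the coefficient of $\mu^j$ is replaced by its average over the circles $I={\rm const}$. By \eqref{r1}, the time dependence of this map only affects the orders $\mu^{j+2}$ and higher. The averages at odd orders vanish by parity. For bounded $u$ and small $\mu$ we obtain a new variable $\tilde u=u+\OO(\mu)$ and, now with $I=\frac12|\tilde u|^2$, the Hamiltonian
\[
\frac\omega\epsilon\Big(I+\mu^2N_1(I,r_1^2)+\mu^4N_2(I,r_1^2)+\mu^6\mathcal R(\tilde u,r_1^2,\mu)\Big),
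\]
with all functions smooth.

The term $xy$ has average zero. The cubic terms of $H$ are even in $y$, so their cross terms with the term linear in $y$ are odd in $y$, and have average zero as well. Up to a function of $t$, the term with $N_1$ is thus the frozen Birkhoff term $\frac12\omega_1I^2$. In particular $t\omega_1$ is smooth in $r_1^2$, and it equals $\frac5{24}$ at $r_1=0$ by \eqref{omega}.

Put $V=\tilde ue^{-i\Psi}$, where
\[
\Psi=-\frac1\epsilon\int_t^0\omega\,dt'+I\Lambda,\qquad \Lambda=\tfrac5{24}\log|t_2|-\int_t^0\Big(\omega_1-\frac5{24t'}\Big)dt' .
\]
Since $\Lambda'=\omega_1$, there are smooth functions $n$ and $f=f(\tilde u,r_1^2,\mu)$ such that
\begin{equation}\label{Veq}
\mu\frac{dV}{d\mu}=F:=i\mu^2n(I,r_1^2)V+\mu^4\Big(e^{-i\Psi}f-i\Lambda V\operatorname{Re}(\overline{\tilde u}f)\Big).
\end{equation}
Let $\Psi_0,\Lambda_0,F_0$ be the corresponding functions of $(V,\mu)$ for $H=H_0$. We have
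\[
\Lambda=\OO(|\log\mu|),\qquad\Lambda-\Lambda_0=\OO(r_1^2),\qquad\Psi-\Psi_0=\OO(r_1^2\mu^{-2}).
\]
For $|V|\le K+1$ it follows that $F$, $F_0$ and their first derivatives in $V$ are $\OO(\mu^2)$, and that
\[
F-F_0=\OO(r_1^2\mu^2|\log\mu|)=\OO(\epsilon^{2/5}\mu).
\]
This remainder vanishes on both faces $r_1=0$ and $\mu=0$.

The equation $dV/d\mu=F_0/\mu$ is continuous and Lipschitz in $V$ up to $\mu=0$. It has a unique solution $V_0=v+\OO(\mu^2)$ on an interval $[0,\mu_0]$ that is independent of $|v|\le K$. This solution satisfies \eqref{Qv}. Conversely, along any solution satisfying \eqref{Qv} the variable $V$ is bounded. It therefore has a limit as $\mu\to0$, and this limit must be $v$. This proves the statements about $Q_v$.

At $t=t_-$ we have $\mu\asymp\epsilon^{1/2}$. The true solution thus starts with $V=v+\OO(\epsilon^{1/2}|\log\epsilon|)$, where $v$ is given by \eqref{v}. Gronwall's inequality yields $V-V_0=\OO(\epsilon^{2/5})$ at $\mu=\mu_0$, and we take $L=\mu_0^{-8/5}$.
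\end{proof}

\subsection{Analysis in chart $\{\bar q=1\}$}
In this subsection $\epsilon$ may have either sign. On the branch $p>0$ we have $dh/dq=\epsilon H_t/H_p$ and $dt/dq=\epsilon/H_p$. With $q=\rho^2$, this reads
\[
\frac{dz}{d\rho}=\epsilon\,XW(\rho,z).
\]
For any small scale $r>0$ we introduce
\begin{equation}\label{Z}
z=\epsilon g(\rho)+(r^6Z_1,r^4Z_2),\qquad\hat\epsilon=\epsilon/r^5,\qquad\beta=r/\rho .
\end{equation}
Then $h/\rho^6=\beta^6Z_1+\beta^5\hat\epsilon g_1$ and $t/\rho^4=\beta^4Z_2+\beta^5\hat\epsilon g_2$. Both are divisible by $\beta^4$, so that \eqref{W} and \eqref{g} give
\begin{equation}\label{Zeq}
\frac{dZ}{d\beta}=\hat\epsilon\,\beta^2\,G(r^2/\beta^2,\beta,Z,\hat\epsilon).
\end{equation}
The function $G$ is smooth when its first argument is in $[0,\rho_0^2]$, $(Z,\hat\epsilon)$ is bounded and $\beta\ge0$ is small. Setting $r=0$ gives the case $H=H_0$.

\begin{lemma}\label{lem:exit}
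Fix $K_1$, and then a sufficiently small $\beta_1>0$. For small $r$ and $|\hat\epsilon|\le1$, a solution with $p>0$ and $|Z|\le K_1$ at $\beta=\beta_1$ next meets $\Sigma$ at
\[
\tfrac\epsilon2(\Theta,T_*)+(r^6Y_1,r^4Y_2).
\]
The function $Y=Y(Z,\hat\epsilon;r)$ and all its derivatives in $(Z,\hat\epsilon)$ are bounded uniformly in $r$. Moreover $Y=Y^0+\OO(r^2)$, where $Y^0$ is the value at $\beta=0$ of the solution of \eqref{Zeq} with $r=0$ and the same initial value.
\end{lemma}

\begin{proof}
We integrate \eqref{Zeq} from $\beta_1$ down to $r/\rho_0$. If $\beta_1$ is small, the solution stays in $|Z|\le K_1+1$. The right hand side and its derivatives in $(Z,\hat\epsilon)$ are bounded uniformly in $r$, and so the same holds for the end point. The right hand side differs from its value for $r=0$ by $\OO(r^2)$, and the interval $[0,r/\rho_0]$ contributes $\OO(r^3)$ to $Y^0$. The end point is therefore $Y^0+\OO(r^2)$.

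The passage from $\rho=\rho_0$ to $\Sigma$ is regular. It has the form $z\mapsto z+\epsilon G_{\rm out}(z,\epsilon)$, with $G_{\rm out}$ smooth and $G_{\rm out}(z,0)=\frac12XS_{\rm out}(z)$ by symmetry. As $z=\OO(r^4)$, this passage adds $\frac\epsilon2XS_{\rm out}(0)+\OO(r^9)$, and the derivatives of the error in $(Z,\hat\epsilon)$ satisfy the same bound. Now use \eqref{Tstar}.
\end{proof}

\subsection{Analysis in chart $\{\bar\epsilon=1\}$}

\begin{lemma}\label{lem:first}
The functions $\ft$ and $\fh$ are continuous, and \eqref{z0} holds uniformly for $|u_-|\le K$.
\end{lemma}

\begin{proof}
In the variables \eqref{chart2}, the system is an $\OO(\epsilon^{2/5})$-perturbation of \eqref{PI} on compact sets. Take $r=\epsilon^{1/5}$ in \eqref{Z}, so that $\hat\epsilon=1$ and $\beta=q_2^{-1/2}$. For $H=H_0$ we then have
\[
Z=\big(H_0(q_2,p_2,t_2)+\sqrt{6q_2},\ t_2+\sqrt{6/q_2}\big).
\]
By \eqref{pole}, this tends to $(\fh,\ft)$ at the first pole of $Q_v$, and $p_2>0$ just before that pole.

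Fix $v_*$ and $K_1>|(\fh,\ft)(v_*)|$. Choose $\beta_1$ so small that Lemma \ref{lem:exit} applies, and that $Q_{v_*}$ crosses $\beta=\beta_1$ just before its pole, with $p_2>0$ and $|Z|<K_1$. The same is then true for $Q_v$ with $v$ near $v_*$. For $r=0$, equation \eqref{Zeq} is \eqref{PI}. Hence $Y^0=(\fh,\ft)(v)$, which proves continuity.

By Lemma \ref{lem:entry} and regular perturbation theory, the true solution crosses $\beta=\beta_1$ with $Z$ within $\OO(r^2)$ of the value for $Q_v$. Lemma \ref{lem:exit} gives \eqref{z0} for $v$ near $v_*$. Finitely many such neighbourhoods cover the disc $|v|\le K$.
\end{proof}

\subsection{The return map}
In this subsection and the next, $\epsilon\neq0$ may again have either sign. We write
\[
\sigma=\sgn(\epsilon\Theta),\qquad\eta=|\epsilon\Theta|,\qquad\kappa=\frac h{\epsilon\Theta},\qquad\xi=\kappa+\frac12,
\]
and abbreviate $a=a_\sigma$, $b=b_\sigma$. We follow the forward orbit of \eqref{fast} through a point $z_0\in\Sigma$ with
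\begin{equation}\label{start}
1/K\le\xi_0\le K,\qquad|t_0|\le K|\epsilon|^{4/5}.
\end{equation}

\begin{lemma}\label{lem:mid}
There is an $r_{\max}>0$ such that, for small $|\epsilon|$, each point $z_n\in\Sigma$ of the orbit with $r_{(n)}:=(\eta\xi_n)^{1/6}\le r_{\max}$ is followed by a return $z_{n+1}$. With $r=r_{(n)}$,
\begin{equation}\label{mid}
z_{n+1}-z_n=\epsilon\,XS\Big(\frac{z_n+z_{n+1}}2\Big)+|\epsilon|^3\OO(r^{-9},r^{-11}),
\end{equation}
and
\begin{equation}\label{apriori}
\xi_{n+1}-\xi_n=1+\OO(r),\qquad\frac{t_{n+1}-t_n}\epsilon\asymp\frac1r,\qquad t_n=\OO(|\epsilon|^{4/5}+r^5).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Omega$, let $\Pi_\epsilon(z)$ be the first point in $\Sigma$ on the forward orbit through $(q_-(z),0,t)$. Scale $(q,p,t,\epsilon)$ with the weights of the blowup and $r=|h|^{1/6}$. In the limit $r=\hat\epsilon=0$ we get a compact family of orbits of the frozen Hamiltonian $H_0$. They reach $\beta=\beta_1$ transversally, in bounded time and with $|Z|\le2$. Regular perturbation theory and Lemma \ref{lem:exit} therefore show that, for small $r$ and $|\hat\epsilon|$,
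\[
\partial_\epsilon^j\Pi_\epsilon(z)=\OO(r^{6-5j},r^{4-5j}),\qquad j=2,3.
\]
For $\epsilon=0$ the orbit is half of a symmetric periodic orbit. Hence $\Pi_0(z)=z$ and $\partial_\epsilon\Pi_\epsilon(z)|_{\epsilon=0}=\frac12XS(z)$, and so
\begin{equation}\label{half}
\Pi_\epsilon(z)=z+\tfrac\epsilon2XS(z)+\epsilon^2f(z)+|\epsilon|^3\OO(r^{-9},r^{-11}),\qquad f=\OO(r^{-4},r^{-6}).
\end{equation}
The substitution $(p,s,\epsilon)\mapsto-(p,s,\epsilon)$ preserves \eqref{fast}. Consequently, $\Pi_{-\epsilon}(z)$ and $\Pi_\epsilon(z)$ are consecutive intersections of one orbit with $\Sigma$.

Now let $r=r_{(n)}$, and suppose inductively that $\xi_n\ge1/K$ and $|t_n|\le r^4/2$. Then $\epsilon/r^5=\OO(|\epsilon|^{1/6})$. Consider the box with centre $z_n+(\frac12\epsilon\Theta,0)=(\sigma r^6,t_n)$ and half-widths $C|\epsilon|r$ and $C|\epsilon|/r$. For fixed $C$ and small $|\epsilon|$ it lies in $\Omega$. By \eqref{S} and \eqref{half}, we have
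\[
\Pi_{-\epsilon}(z)=z-(\tfrac12\epsilon\Theta,0)+|\epsilon|\,\OO(r,r^{-1})
\]
on this box, with a constant independent of $C$. For large $C$, the continuous map $z\mapsto z-\Pi_{-\epsilon}(z)+z_n$ thus sends the box into itself. Brouwer's theorem gives a point $z$ with $\Pi_{-\epsilon}(z)=z_n$, and then $z_{n+1}=\Pi_\epsilon(z)$.

By \eqref{half}, the midpoint of $z_n$ and $z_{n+1}$ is $z+\epsilon^2\OO(r^{-4},r^{-6})$, while their difference is $\epsilon XS(z)+|\epsilon|^3\OO(r^{-9},r^{-11})$. Lemma \ref{lem:S} gives
\begin{equation}\label{symbol}
\partial_h^i\partial_t^jS=\OO(r^{5-6i-4j})\qquad\text{for }i+j\ge2 .
\end{equation}
We may therefore replace $z$ by the midpoint in $XS$, which proves \eqref{mid}.

The first two estimates in \eqref{apriori} follow from $S_t=-\Theta+\OO(r)$ and $S_h\asymp1/r$. They imply $\xi_n\asymp n+1$, and summation gives the third. Since $|\epsilon|^{4/5}=\OO(|\epsilon|^{2/15}r^4)$, the induction closes if $r_{\max}$ is small.
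\end{proof}

In particular, $|t_n-t_0|\asymp(|\epsilon|n)^{5/6}$. The returns therefore continue until $|t_n|\ge2t_+$, for some $t_+>0$ independent of $\epsilon$. If $|t_n|\ge\delta/2$, then $r_{(n)}$ is bounded below and $\xi_n\asymp1/|\epsilon|$.

\subsection{A uniform adiabatic invariant}
Formula \eqref{mid} is the implicit midpoint rule for the Hamiltonian $S$. This rule almost conserves a smooth Hamiltonian \cite{HLW}, but for bounded $n$ the step is as large as the distance to the singularity of $S$. We correct for this as follows. Put
\[
\phi_\alpha(\kappa)=\frac{\kappa^{1-\alpha}}{1-\alpha},\qquad\psi_\alpha(\kappa)=-\zeta(\alpha,\kappa+\tfrac12),\qquad\alpha\in\{\tfrac16,\tfrac56\}.
\]
The functional equation in the second argument of $\zeta$ and the Euler--Maclaurin formula give
\begin{equation}\label{abel}
\psi_\alpha(\nu+\tfrac12)-\psi_\alpha(\nu-\tfrac12)=\phi_\alpha'(\nu),\qquad
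\partial_\kappa^j(\psi_\alpha-\phi_\alpha)=\OO(\kappa^{-\alpha-1-j})\quad\text{for }\kappa\ge\tfrac14 .
\end{equation}
For $\kappa>0$, the expansion \eqref{S} reads
\[
S-R=S_*+T_*h-\Theta t+\sigma a\eta^{5/6}\phi_{1/6}(\kappa)-bt\eta^{1/6}\phi_{5/6}(\kappa).
\]
For $\kappa>-\frac12$ we define its discrete counterpart
\begin{equation}\label{calJ}
\mathcal J=S_*+T_*h-\Theta t+\sigma a\eta^{5/6}\psi_{1/6}(\kappa)-bt\eta^{1/6}\psi_{5/6}(\kappa)+ab\,\epsilon\,\M(\xi).
\end{equation}
The glued invariant is $\mathcal J+R$. It is the sum of $\mathcal J$ and $S$, with the common part $S-R$ counted once.

\begin{lemma}\label{lem:inv}
For all returns in Lemma \ref{lem:mid} with $n\ge1$,
\begin{equation}\label{inv}
S(z_n)=\mathcal J(z_0)+\OO\big(|\epsilon|^{11/10}+r_{(n)}^5\xi_n^{-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider one step $z_n\to z_{n+1}$, $n\ge0$. Denote increments by $\Delta$ and the midpoint by $\bar z=(\bar h,\bar t)$. Put
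\[
\nu=\frac{\bar h}{\epsilon\Theta},\qquad d=\Delta\kappa,\qquad r=(\eta\nu)^{1/6},\qquad\lambda=r+\frac{|\bar t|}{r^4},\qquad e=r^5\lambda^2\nu^{-3}.
\]
By \eqref{apriori}, we have $\nu\asymp n+1$ and $\lambda=\OO(|\epsilon|^{2/15}\nu^{1/6})$, and $\lambda$ is bounded. Therefore
\begin{equation}\label{e}
e=\OO\big(|\epsilon|^{11/10}(n+1)^{-11/6}\big).
\end{equation}
Since $|\epsilon|\asymp r^6/\nu$, formulas \eqref{S} and \eqref{mid} give
\begin{equation}\label{step}
d=1+\frac{6br}\Theta+\OO(r\lambda),\qquad\Delta t=\frac\epsilon r\big(a+\OO(\lambda)\big),\qquad\nabla S(\bar z)\cdot\Delta z=\OO(e).
\end{equation}
For the last estimate we used $\nabla S\cdot XS=0$ and $|\epsilon|^3r^{-11}\asymp r^7\nu^{-3}\le e$.

Next define
\begin{align*}
D_\alpha(\nu,d)&=\psi_\alpha(\nu+\tfrac d2)-\psi_\alpha(\nu-\tfrac d2)-d\,\phi_\alpha'(\nu),\\
A_\alpha(\nu,d)&=\tfrac12\big[\psi_\alpha(\nu+\tfrac d2)+\psi_\alpha(\nu-\tfrac d2)\big]-\phi_\alpha(\nu).
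\end{align*}
We then have the exact identity
\begin{equation}\label{identity}
\Delta\mathcal J-\nabla(S-R)(\bar z)\cdot\Delta z=\sigma a\eta^{5/6}D_{1/6}-b\eta^{1/6}\big(\bar tD_{5/6}+\Delta t\,A_{5/6}\big)+ab\,\epsilon\,\Delta\M .
\end{equation}
By \eqref{abel}, $D_\alpha(\nu,1)=0$. By \eqref{abel} and Taylor's formula, $\partial_dD_\alpha$ and $\partial_d^2D_\alpha$ are $\OO(\nu^{-\alpha-2})$, while $A_\alpha$ and $\partial_dA_\alpha$ are $\OO(\nu^{-\alpha-1})$. For bounded $\nu$ these bounds are trivial, since then $d\to1$ as $\epsilon\to0$, and $\nu\pm d/2$ stays in a compact subset of $(-\frac12,\infty)$. Moreover,
\begin{align*}
6\nu^{1/6}\partial_dD_{1/6}(\nu,1)&=\nu^{1/6}\zeta(\tfrac76,\nu)-\tfrac1{2\nu}-6,\\
-\nu^{-1/6}A_{5/6}(\nu,1)&=\nu^{-1/6}\zeta(\tfrac56,\nu)-\tfrac1{2\nu}+6 .
\end{align*}
We insert \eqref{step} and use $\sigma\eta=\epsilon\Theta$. Up to errors $\OO(r^6\lambda\nu^{-3})=\OO(e)$, the four terms on the right of \eqref{identity} are, in order,
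\[
ab\,\epsilon\big[\nu^{1/6}\zeta(\tfrac76,\nu)-\tfrac1{2\nu}-6\big],\quad 0,\quad ab\,\epsilon\big[\nu^{-1/6}\zeta(\tfrac56,\nu)-\tfrac1{2\nu}+6\big],\quad -ab\,\epsilon\,m(\nu).
\]
For the last term we used $\Delta\M=\M(\nu+1)-\M(\nu)+\OO(r\nu^{-2})$. By \eqref{M}, the four expressions add up to zero. Together with \eqref{step}, this gives
\begin{equation}\label{onestep}
\Delta\mathcal J+\nabla R(\bar z)\cdot\Delta z=\OO(e).
\end{equation}

We have $\Delta z=\nu^{-1}\OO(r^6,r^4\lambda)$. By Lemma \ref{lem:S}, the $l$-th derivative of $R$ in the direction $\Delta z$ is therefore $\OO(r^5\lambda^2\nu^{-l})$ at $\bar z$. If $n\ge1$, then $\kappa_n\ge\frac14$, and this bound holds on the whole segment from $z_n$ to $z_{n+1}$. Taking $l=3$, we get $\Delta R-\nabla R(\bar z)\cdot\Delta z=\OO(e)$, and hence $\Delta(\mathcal J+R)=\OO(e)$.

For $n=0$, both $\nabla R(\bar z)\cdot\Delta z$ and $R(z_1)$ are $\OO(|\epsilon|^{11/10})$. Using \eqref{onestep} for this step and summing \eqref{e} over the others, we arrive at
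\[
(\mathcal J+R)(z_n)=\mathcal J(z_0)+\OO(|\epsilon|^{11/10}),\qquad n\ge1 .
\]
Finally, \eqref{abel} and $\M=\OO(\xi^{-1})$ show that $\mathcal J+R-S=\OO(r_{(n)}^5\xi_n^{-2})$ at $z_n$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:1}}
Item (1) is Lemma \ref{lem:first}. It shows that \eqref{start} holds with a larger $K$, and that
\[
\xi_0=1+\epsilon^{1/5}\fh/\Theta+\OO(\epsilon^{3/5}),\qquad T_*h_0-\Theta t_0=-\Theta\,\ft\,\epsilon^{4/5}+\OO(\epsilon^{6/5}).
\]
Notice that $T_*$ has cancelled. We insert this into \eqref{calJ} and use \eqref{ab} and $\partial_\xi\zeta(\alpha,\xi)=-\alpha\zeta(\alpha+1,\xi)$. The result is $\mathcal J(z_0)=J+\OO(\epsilon^{7/6})$, and item (2) follows from \eqref{inv}.

For item (3), let $\eta/4\le\sigma h\le2r_{\max}^6$ and $r=|h|^{1/6}$. We have $S_t=-\Theta+\OO(r)$ and $S(h,0)-J=\OO(r^5+\epsilon^{4/5})$. If $r_{\max}$ is small, the equation $S=J$ thus has a unique solution $t=\tau(h)$ in $\Omega$. By \eqref{symbol}, it satisfies $\sigma\tau'\asymp r^{-1}$ and $\tau''=\OO(r^{-7})$. Its inverse is $E$, and $\tau_\epsilon=\tau(\frac12\epsilon\Theta)$. Define
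\[
\Phi(h)=-\int_{\epsilon\Theta/2}^h\frac{dh'}{S_t(h',\tau(h'))}=\int_{\tau_\epsilon}^{\tau(h)}\frac{dt}{T(E(t),t)} .
\]
Then $\Phi'=1/\Theta+\OO(r)$ and, by \eqref{symbol} again, $\Phi'''=\OO(r^{-11})$.

Let $n\ge1$ and $r=r_{(n)}$. By \eqref{inv},
\begin{equation}\label{dist}
t_n-\tau(h_n)=\OO(\epsilon^{11/10}+r^5\xi_n^{-2}).
\end{equation}
The midpoint $(\bar h,\bar t)$ of the step obeys the same bound, because $\epsilon^2\tau''=\OO(r^5\xi_n^{-2})$. As $S_{tt}=\OO(r^{-3})$, formula \eqref{mid} gives
\[
\Phi'(\bar h)\,\Delta h=\epsilon\big(1+\OO(\epsilon^{11/10}r^{-3}+r^2\xi_n^{-2})\big).
\]
Furthermore, $\Delta\Phi-\Phi'(\bar h)\Delta h=\OO(\epsilon^3r^{-11})=\OO(\epsilon r\xi_n^{-2})$. We have $r_{(n)}\asymp(\epsilon n)^{1/6}$ and $n=\OO(1/\epsilon)$, so that
\[
\sum_nr_{(n)}^{-3}=\OO(1/\epsilon),\qquad\sum_nr_{(n)}\xi_n^{-2}=\OO(\epsilon^{1/6}).
\]
Since $\Phi(h_1)=\epsilon(1+\OO(\epsilon^{1/6}))$, summation yields $\Phi(h_n)/\epsilon=n+\OO(\epsilon^{1/10})$. For $t_n\in[\delta/2,t_+]$, we conclude from \eqref{dist} that
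\[
\frac1\epsilon\int_{\tau_\epsilon}^{t_n}\frac{dt}{T(E(t),t)}=n+\OO(\epsilon^{1/10}),\qquad h_n=E(t_n)+\OO(\epsilon^{11/10}).
\]
This is \eqref{wkb} at the times $t_n$. The fast time between two such returns is bounded. In between, the solution therefore stays $\OO(\epsilon)$-close to the frozen solution through $z_n$, and \eqref{wkb} follows for all $t\in[\delta,t_+]$. \qed

\subsection{Completing the proof of Theorem \ref{thm:2}}
By Lemma \ref{lem:inv}, $S(z^+)=\mathcal J(z_0)+\OO(\epsilon^{11/10})$. By the symmetry $(p,s,\epsilon)\mapsto-(p,s,\epsilon)$, the backward returns of the solution are the forward returns for the parameter $-\epsilon$. The same lemma therefore gives $S(z^-)$, with $(\epsilon,\sigma,\xi)$ replaced by $(-\epsilon,-\sigma,1-\xi)$ in \eqref{calJ}. The terms $S_*+T_*h_0-\Theta t_0$ cancel in the difference, and \eqref{ab} gives the stated formula. \qed

\section{Discussion and future work}\label{sec:disc}

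Theorem \ref{thm:1} expresses the action and the phase after a generic Hamiltonian fold in terms of the amplitude and the phase before it. Two small parameters are responsible for the exponents in \eqref{J}. The first is $\epsilon^{1/5}$, from the blowup of the fold. The second is $\epsilon^{1/6}$, which appears because one loop changes the energy by much more than the Painlev\'e energy scale $\epsilon^{6/5}$. Consecutive terms in \eqref{J} differ by very small powers of $\epsilon$, so a numerical test should keep all of them.

Three cases are not covered. The first is the range of incoming actions between $\OO(\epsilon)$ and $\OO(1)$, which should connect Theorem \ref{thm:1} to the theory of \cite{CET,N86}. The second is the limit $\xi\to0$ or $\xi\to1$ in Theorem \ref{thm:2}, where one passage near the origin is again governed by \eqref{PI}. The third is the nongeneric case $\Theta=0$, which occurs for the integrable equation $\epsilon^2q''+2q^3+tq=1$ of \cite{Kis}. There we expect the solution to follow a Painlev\'e transcendent through many poles.

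\appendix
\section{Hamiltonians without symmetry}\label{app}

Let $H$ be any smooth Hamiltonian with $H(0,0,t)=0$ and a generic fold at the origin. By this we mean that $H_q=H_p=H_{qq}=H_{qp}=0$, $H_{pp}\ne0$ and $H_{qqq}H_{qt}>0$ there. Assume (A3) and (A4).

\begin{proposition}
Near $\Gamma$ and for small $|t|$, there are an anti-symplectic involution $\iota_0$ fixing the origin, and a smooth family of symplectic maps $\Xi_t$ with $\Xi_0={\rm id}$, with the following property. In the variables $\Xi_t^{-1}(q,p)$, system \eqref{main} has a Hamiltonian $\widetilde H+\epsilon\widetilde H_1$ in which both terms are invariant under $\iota_0$.
\end{proposition}

\begin{proof}
We first construct an involution $\iota_t$ for the frozen flow $\mathcal F^s$. Since $H_{pp}\ne0$, the Morse lemma with parameters gives a smooth nontrivial involution $j$ near the origin which preserves $q$ and $H$. By Whitney's theorem, $\frac12(p+p\circ j)=\chi_q(q,H,t)$ for a smooth function $\chi(q,h,t)$ with $\chi(0,h,t)=0$.

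Along level curves we have $ds=\partial_hp\,dq$, and hence $ds+j^*ds=2\,d\chi_h$. The map $\iota_t=\mathcal F^{-2\chi_h}\circ j$ therefore preserves $H$ and reverses the Hamiltonian vector field. This holds first where $H_p\ne0$, and then everywhere by continuity. It follows that $\iota_t$ reverses the area form. Since $\chi_h$ is invariant under $j$, we also get $\iota_t^2={\rm id}$.

Let $x$ lie on a small transversal to the outgoing branch of $\Gamma$. Then $\iota_tx$ lies near the incoming branch, on the same level of $H$. So $\iota_tx=\mathcal F^{s(x)}x$, where the transit time $s(x)$ along the loop is smooth. The formula $\iota_t(\mathcal F^sx)=\mathcal F^{s(x)-s}x$ extends $\iota_t$ to a neighbourhood of $\Gamma$, and agrees with the local definition at both ends.

The vector field $\mathcal Y_t=\frac12(\partial_t\iota_t)\circ\iota_t$ is symplectic, and $(\iota_t)_*\mathcal Y_t=-\mathcal Y_t$. Its flow $\Xi_t$ therefore satisfies $\iota_t\Xi_t=\Xi_t\iota_0$. The closed one-form dual to $\mathcal Y_t$ is invariant under $\iota_t$. Its period vanishes, because $\iota_t$ reverses the homology class of $\Gamma$. Hence $\mathcal Y_t$ has an invariant Hamiltonian $\mathcal G_t$, and the transformed Hamiltonian is $(H-\epsilon\mathcal G_t)\circ\Xi_t$.
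\end{proof}

Near the origin we choose symplectic coordinates in which $\iota_0(q,p)=(q,-p)$. In these coordinates $\widetilde H_{pp}\ne0$, since otherwise an even function could not have a cusp. The number $\Theta$ is unchanged by $\Xi_t$, because the Poisson bracket $\{H,\mathcal G_0\}$ integrates to zero along $\Gamma$.

For small $\vartheta$, the Hamiltonians $\widetilde H+\vartheta\widetilde H_1$ thus satisfy (A1)--(A4) with small $|t_-|$, after shifts and scalings that depend smoothly on $\vartheta$. Away from the origin the reflection is replaced by $\iota_0$, and $\Sigma$ by its fixed curve. The proofs use the reflection there only to reverse the flow, and all their estimates are uniform in $\vartheta$. Setting $\vartheta=\epsilon$, we obtain Theorems \ref{thm:1} and \ref{thm:2} without any symmetry assumption, with all quantities computed from $\widetilde H+\epsilon\widetilde H_1$.

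\end{document}
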